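\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\der}{\partial}
\newcommand{\wb}{{\bar w}}
\newcommand{\tb}{{\bar\tau}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cD}{{\cal D}}

\begin{document}

\begin{center}
{\large\bf Higher-Point $R$-Current Correlators in $\cN=4$ super-Yang-Mills Theory:\\[3pt]
A One-Loop Sector of anti-de Sitter Supergravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We extend the agreement between IIB supergravity on $\mathrm{AdS}_5\times S_5$ and one-loop $\cN=4$ super-Yang-Mills theory from two- and three-point functions of $R$-currents to a family of $n$-point functions, for every $n$. Two currents are off shell and arbitrary. The other $n-2$ have their momenta and polarizations in a common totally null plane. All $SU(4)$ indices are free. We sum the supergravity tree graphs, including graviton, scalar and Chern-Simons exchange, and we sum the one-loop graphs. The two sums have the same Schwinger parameter integrand. Assuming that the correlators are regular in these kinematics, we also show from the superconformal Ward identities that they do not depend on the coupling, at any $N$.
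\end{abstract}

\section{Introduction}

Correlators of $SU(4)$ $R$-currents provided some of the first tests of the AdS/CFT correspondence \cite{m,gkpw}. Freedman, Mathur, Matusis and Rastelli \cite{fmmr}, and Chalmers, Nastase, Schalm and Siebelink \cite{cnss}, found that the supergravity two- and three-point functions equal the one-loop ones of $\cN=4$ super-Yang-Mills theory. In \cite{cnss} the equality was exhibited between Schwinger parameter integrands, and the question was raised whether anything of the kind happens at higher points.

The three-point agreement is now explained by non-renormalization theorems \cite{nr}. At four points it fails in general. Supersymmetry expresses the current correlator through one function of two cross-ratios \cite{ks}, and this function differs between the free theory and supergravity \cite{af}. In momentum space, four currents have been studied in the Regge limit \cite{regge} and for soft photon emission \cite{hu}, again with different results at weak and strong coupling. Protected higher-point functions are known for scalar operators with special charges or positions \cite{prot}. We know of no such result for four or more $R$-currents.

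In this paper we find one. We consider $n$-point functions in which two currents are arbitrary, while the momenta and polarizations of the others lie in one totally null plane. For every $n$ and all $SU(4)$ indices we show that supergravity and the one-loop theory give the same answer, eq.~(\ref{main}), with the usual replacement $N^2\to N^2-1$. This part is a direct calculation on both sides. We then show that the answer holds at every coupling, under a regularity assumption stated in section 4.3.

For $n\geq5$ gauge invariance relates these correlators to those with $n\leq4$, as we explain there. The new dynamical information therefore first appears, and is all contained, at four points. It involves the graviton, the scalars in the ${\bf 20'}$ and the square of the Chern-Simons coupling, none of which enters the tests of \cite{fmmr,cnss}. A case with real momenta is the forward amplitude in which a real and a virtual photon both flip helicity.

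Several of our tools come from earlier work. Comparing Schwinger integrands is the method of \cite{cnss}, developed further in \cite{gop}. The simplification of AdS field equations in light-cone gauge is due to Metsaev \cite{met}. The relation between spinor and scalar propagators in a self-dual field is that of \cite{bccl}. Closest on the field theory side is \cite{aim}, where on-shell one-loop two-point amplitudes in self-dual plane waves are used to generate higher-point amplitudes, and the QED expansion is found to terminate. All-multiplicity correlators of self-dual theories, and half-collinear kinematics, have recently been studied in $\mathrm{AdS}_4$ \cite{ads4}.

Section 2 describes the kinematics and the supergravity action. Section 3 contains the supergravity calculation. In section 4 we do the one-loop calculation, compare the two, and turn to finite coupling. We conclude in section 5.

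\section{AdS/CFT Correspondence}

We couple the currents to an anti-hermitian source $\cA$, with $D=\der+\cA$. The correspondence identifies $\Gamma[\cA]=-\ln Z[\cA]$, at large $N$ and large 't Hooft coupling, with the on-shell supergravity action. We write $\cA=A+a$, where $a$ is the source for the two arbitrary currents and $A$ is the source for the rest. The part $\Gamma_2$ of $\Gamma$ that is quadratic in $a$ generates all the correlators of interest.

We drop terms supported where the two $a$'s coincide, which are polynomial in their momentum. All other contact terms are kept. Traces in the ${\bf 4}$ and the ${\bf 6}$ are written $\tr_4$ and $\tr_6$, and on the Lie algebra
\begin{equation}
(X,Y)\equiv-2\,\tr_4XY=-\tr_6XY\ .
\label{index}
\end{equation}

\subsection{Null kinematics}

The boundary metric is $2\,dx^+dx^-+2\,dw\,d\wb$. In Euclidean signature $(x^+,w)$ are complex coordinates and $(x^-,\wb)$ are their conjugates. We take the momenta $q_j$ and polarizations $\epsilon_j$ of the legs $j=3,\dots,n$ in the plane spanned by $dx^+$ and $dw$, and call these legs null. With arbitrary generators $t_j$,
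\begin{equation}
A=\sum_jt_j\,\epsilon_{j\mu}dx^\mu\,e^{iq_j\cdot x}
=A_+(x^+,w)\,dx^++A_w(x^+,w)\,dw\ ,\qquad F=f\,dx^+\wedge dw\ .
\label{bg}
\end{equation}
Thus $A$ is a holomorphic connection. Its field strength is self-dual and obeys $F_{\mu\rho}F_\nu{}^\rho=0$ as a matrix equation.

The null legs are put on shell before any integration. Their bulk-to-boundary propagator $|q|zK_1(|q|z)$ is then equal to $1$. In the presence of $A$ this selects the bulk solution and the boundary propagators that are covariant under the rescaling of $x^-$, $\wb$ and $z^2$ by a common factor.

From now on $D$ is the covariant derivative in the background $A$, and
\begin{equation}
P=-D^2=-\der^2-2A^\mu\der_\mu\ .
\end{equation}
On matrix-valued fields $A$ acts by commutators. Functions of $P$ are defined by their expansion in $A$. We take the momentum $p$ of one arbitrary leg real and the $q_j$ small, so that every $(p+\sum q_j)^2$ has positive real part. Other values follow by continuation.

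On both sides the currents are covariantly conserved at separated points. We may therefore choose the gauge $a_-=0$. Nothing is lost, since the covariant graphs have no singularity at $p_-=0$. The result will be expressed through
\begin{equation}
E=D^\mu a_\mu\ ,\qquad\sigma_\tau=\{f,\,e^{-\tau P}\der_-a_\wb\}\ .
\label{Esigma}
\end{equation}
An anticommutator inside a trace is always taken in the representation of that trace.

\subsection{Anti-de Sitter Supergravity}

IIB supergravity on $S_5$ has a consistent truncation to the five-dimensional metric, the $SO(6)$ gauge fields, and a symmetric unimodular $6\times6$ matrix $U=e^\varphi$ \cite{cvetic,trunc}. No other field can appear in a tree graph whose external legs are gauge fields. With unit AdS radius, the Euclidean form of the action in eq.~(8) of \cite{cvetic} is
\begin{align}
S=\kappa\int\!\sqrt g\,\Big\{&-R+\tr_6U^2-\tfrac12(\tr_6U)^2+\tfrac14\tr_6(U^{-1}D_MU)^2\nonumber\\
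&-\tfrac18\tr_6\big(U^{-1}\cF_{MN}U^{-1}\cF^{MN}\big)\Big\}+S_{CS}\ ,\qquad\kappa=\frac{N^2}{8\pi^2}\ .
\label{action}
\end{align}
Here $\kappa=1/16\pi G_5$, and the derivatives contain the full gauge field. The Chern-Simons term is specified by its variation,
\begin{equation}
\delta S_{CS}=\kappa\int\tr_4\,\delta\cA\wedge\cF\wedge\cF\ .
\end{equation}
We choose the orientation $dz\wedge dx^+\wedge dw\wedge dx^-\wedge d\wb=-dz\,d^4x$. The opposite choice amounts to exchanging ${\bf 4}$ and $\bar{\bf 4}$.

Now take $U=1$, the metric $z^{-2}(dz^2+dx^2)$, and the field (\ref{bg}), independent of $z$. This is an exact solution. The stress tensor and the scalar source vanish because $F_{ML}F_N{}^L=0$, and $F\wedge F=0$. The only component of $F^{MN}$ is $F^{-\wb}$, which is annihilated by $D_-$ and $D_\wb$, so the Yang-Mills equation holds as well. The sum of all tree graphs in our kinematics is therefore the on-shell value of the action for linear fluctuations about this solution.

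\section{Momentum space}

We denote the gauge field fluctuation by $b_M$, with boundary value $a_\mu$, and write
\begin{equation}
g_{MN}=z^{-2}(\delta_{MN}+\gamma_{MN})\ ,\qquad\varphi=z^2\chi\ .
\end{equation}
Indices are contracted with the flat metric $\delta_{MN}$, and $\gamma=\gamma_M{}^M$. The momentum $p_-$ is conserved in the background, so we can impose the light-cone gauge
\begin{equation}
b_-=0\ ,\qquad\gamma_{-M}=0\ .
\end{equation}
The terms in the action quadratic in $F$ then drop out. Those containing $\varphi$ involve $F_{ML}F_N{}^L$, and the remaining one is proportional to $\gamma_{--}\gamma_{\wb\wb}-\gamma_{-\wb}^2$. The couplings linear in $F$ will involve
\begin{equation}
\sigma=\{f,\der_-b_\wb\}\ ,\qquad\cO=-\der_z^2-\frac1z\der_z+P\ .
\end{equation}
The inverse $\cO^{-1}$ is the one that decays at large $z$ and produces no $\ln z$ at the boundary.

\subsection{Graviton and scalars: AdS}

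The Einstein equation is
\begin{equation}
R_{MN}+4g_{MN}=\tfrac14g^{KL}(\cF_{MK},\cF_{NL})-\tfrac1{24}g_{MN}\,g^{KK'}g^{LL'}(\cF_{KL},\cF_{K'L'})\ .
\end{equation}
At linear order the components $--$, $-w$, $-\wb$, $-z$, $\wb\wb$ and $\wb z$ of the right side vanish. Its $zz$ component is $\frac1{12}z^2\,\tr_6\sigma$. With $u_N=\der^L\gamma_{LN}-\frac3z\gamma_{zN}$, the left side is
\begin{align}
&-\tfrac12\Big(\der^2+\der_z^2-\frac3z\der_z\Big)\gamma_{MN}+\der_{(M}u_{N)}-\tfrac12\der_M\der_N\gamma\nonumber\\
&\qquad-\frac3{z^2}\delta_{z(M}\gamma_{N)z}
+\delta_{MN}\Big(\frac{\gamma_{zz}}{z^2}+\frac{\der_z\gamma}{2z}-\frac{u_z}z\Big)\ .
\label{linE}
\end{align}
The $--$ equation gives $\gamma=0$. The next three give $u_w=u_\wb=u_z=0$. The $\wb\wb$ and $\wb z$ equations are then homogeneous. Their solutions regular in the interior are $z^2K_2(|p|z)$ and $z^2K_1(|p|z)$.

For the boundary conditions we start in Fefferman-Graham gauge with a flat boundary metric. There $\gamma_{--}$, $\gamma_{-\wb}$ and $\gamma_{\wb\wb}$ are of order $z^4$, without logarithms, because their sources vanish. Passing to light-cone gauge with $\delta\gamma_{MN}=2\der_{(M}\zeta_{N)}-\frac2z\zeta_z\delta_{MN}$ gives
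\begin{equation}
\gamma_{zz}=O(z^2)\ ,\qquad\gamma_{\wb z}=O(z^3)\ ,\qquad\gamma_{\wb\wb}=O(z^4)\ .
\end{equation}
This excludes the two homogeneous solutions. The $zz$ component of (\ref{linE}) reduces to $\frac12z^2\cO(\gamma_{zz}/z^2)$, and we obtain
\begin{equation}
\gamma_{\wb\wb}=\gamma_{\wb z}=0\ ,\qquad\gamma_{zz}=-2\gamma_{w\wb}=\tfrac16z^2\,\cO^{-1}\tr_6\sigma\ .
\label{gsol}
\end{equation}
The other components do not enter the coupling to the gauge field, which is
\begin{equation}
\kappa\int d^4x\,\frac{dz}z\Big[\tfrac14\gamma\,(f,\der_-b_\wb)
-\tfrac12\gamma_{\wb\wb}(f,\der_-b_w)-\tfrac12\gamma_{\wb w}(f,\der_-b_\wb)-\tfrac12\gamma_{\wb z}(f,\der_-b_z)\Big]\ .
\label{mix}
\end{equation}
On shell the gravitational kinetic term cancels half of (\ref{mix}). Using $(f,\der_-b_\wb)=-\frac12\tr_6\sigma$, the graviton contributes
\begin{equation}
S_{\rm grav}=-\frac\kappa{96}\int d^4x\,z\,dz\ \tr_6\sigma\ \cO^{-1}\,\tr_6\sigma\ .
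\label{Sgrav}
\end{equation}

The scalar action, with the usual counterterm, is $\kappa\int d^4x\,z\,dz\,\tr_6(\frac14\chi\cO\chi+\frac12\chi\sigma)$. Since $\chi$ is traceless, its on-shell value is
\begin{equation}
S_{\rm scal}=-\frac\kappa4\int d^4x\,z\,dz\,\Big[\tr_6(\sigma\cO^{-1}\sigma)-\tfrac16\tr_6\sigma\ \cO^{-1}\,\tr_6\sigma\Big]\ .
\label{Sscal}
\end{equation}

\subsection{Gauge fields: AdS}

We trade $b_+$ for $e=D^\mu b_\mu$, whose boundary value is $E$. The magnetic coupling $F^{MN}[b_M,b_N]$ vanishes because $b_-=0$. The Chern-Simons term contributes $\frac\kappa2\int\tr_4\,b\wedge\{F,Db\}$, in which only $b_z$ and $b_\wb$ survive. The quadratic action is
\begin{align}
\kappa\int d^4x\,dz\,\Big\{\frac1z\Big[&\tfrac12(\der_zb_w,\der_zb_\wb)+\tfrac12(b_w,Pb_\wb)\nonumber\\
&-\tfrac14(e,e)+\tfrac12(b_z,\der_ze)+\tfrac14(b_z,Pb_z)\Big]-\tr_4\,b_z\sigma\Big\}\ .
\label{Sb}
\end{align}
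By (\ref{gsol}), the graviton and the scalars do not affect the equations obtained by varying $b_w$, $e$ and $b_z$. The first of these is the free equation for $b_\wb$, so
\begin{equation}
b_\wb=\sqrt Pz\,K_1(\sqrt Pz)\,a_\wb\ .
\label{bsol}
\end{equation}
Put $b_z=z\beta$, and let $\hat\sigma$ be the traceless part of $\sigma$ in the ${\bf 4}$. The other two equations are $e=-z\der_z\beta$ and $\cO\beta=-\hat\sigma$. The solution with $e\to E$ is
\begin{equation}
\beta=K_0(\sqrt Pz)\,E-\cO^{-1}\hat\sigma\ .
\end{equation}
We do not need to solve for $b_w$. It multiplies the free equation in (\ref{Sb}), so only its boundary value matters.

The terms without $\sigma$ reduce to $-\frac1{2z}(b_w,\der_zb_\wb)-\frac14(e,\beta)$ at $z\to0$. In this limit $K_0(\sqrt Pz)\to-\frac12\ln P$ up to local terms. Adding the terms of first and second order in $\sigma$ gives
\begin{align}
S_{\rm gauge}=\kappa\int d^4x\,\Big\{&\tfrac12\tr_4\,a_wP\ln P\,a_\wb-\tfrac14\tr_4\,E\ln P\,E\nonumber\\
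&+\int z\,dz\,\Big[-\tr_4\,\sigma K_0(\sqrt Pz)E+\tfrac12\tr_4(\hat\sigma\cO^{-1}\hat\sigma)\Big]\Big\}\ .
\label{Sgauge}
\end{align}

\subsection{$n$-point function: AdS}

We now add (\ref{Sgrav}), (\ref{Sscal}) and (\ref{Sgauge}). Since $\tr_4\sigma=\frac12\tr_6\sigma$, the coefficient of the double trace $\tr_6\sigma\,\cO^{-1}\tr_6\sigma$ is
\begin{equation}
-\frac1{96}+\frac1{24}-\frac1{32}=0\ .
\label{cancel}
\end{equation}
The three terms come from the graviton, the scalars and the two Chern-Simons vertices. What remains at order $\sigma^2$ is $(\frac12\tr_4-\frac14\tr_6)\,\sigma\cO^{-1}\sigma$. A sum of single traces is just what a one-loop graph can produce.

To do the $z$ integrals we introduce Schwinger parameters,
\begin{equation}
\sqrt Pz\,K_1(\sqrt Pz)=\int_0^\infty\!d\tau\,e^{-\tau P}\der_\tau e^{-z^2/4\tau}\ ,\qquad
K_0(\sqrt Pz)=\int_0^\infty\!\frac{d\tau}{2\tau}\,e^{-\tau P-z^2/4\tau}\ ,
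\end{equation}
and $\cO^{-1}=\int_0^\infty d\tau\,e^{-\tau\cO}$. The $z$ derivatives in $\cO$ form the radial Laplacian of a plane, so
\begin{equation}
e^{-\tau_2\cO}e^{-z^2/4\tau_3}=e^{-\tau_2P}\frac{\tau_3}{\tau_2+\tau_3}\,e^{-z^2/4(\tau_2+\tau_3)}\ .
\end{equation}
Let $\tb$ be the sum of the parameters in a given integral. The Gaussian $z$ integrals produce the weights
\begin{equation}
\der_{\tau_1}\frac{\tau_1}\tb=\frac{\tau_2}{\tb^2}\ ,\qquad
2\,\der_{\tau_1}\der_{\tau_3}\frac{\tau_1\tau_3}\tb=2\,\frac{2\tau_1\tau_3+\tau_2\tb}{\tb^3}
\label{weights}
\end{equation}
for $\sigma K_0E$ and $\sigma\cO^{-1}\sigma$ respectively. The complete supergravity result is
\begin{align}
\Gamma_2=\frac{N^2}{8\pi^2}\int d^4x\,\Big\{&\tfrac12\tr_4\,a_wP\ln P\,a_\wb-\tfrac14\tr_4\,E\ln P\,E\nonumber\\
&-\int d\tau_1d\tau_2\,\frac{\tau_2}{\tb^2}\ \tr_4\,\sigma_{\tau_1}e^{-\tau_2P}E\nonumber\\
&+\int d\tau_1d\tau_2d\tau_3\,\frac{2\tau_1\tau_3+\tau_2\tb}{\tb^3}\,\big(\tr_4-\tfrac12\tr_6\big)\,\sigma_{\tau_1}e^{-\tau_2P}\sigma_{\tau_3}\Big\}\ .
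\label{main}
\end{align}

The individual correlators are easy to extract. Insert $1/\tb=\int_0^\infty d\rho\,e^{-\rho\tb}$ in (\ref{weights}) and define $\tilde\sigma_\rho=\{f,P(P+\rho)^{-2}\der_-a_\wb\}$. The last two lines of (\ref{main}) become
\begin{equation}
\int_0^\infty d\rho\,\Big[-\tr_4\,\tilde\sigma_\rho\frac1{P+\rho}E+\big(\tr_4-\tfrac12\tr_6\big)\,\tilde\sigma_\rho\frac1{P+\rho}\tilde\sigma_\rho\Big]\ .
\end{equation}
Expanding $(P+\rho)^{-1}$ in $A$ places vertices $2i(\epsilon_j\cdot p)\,\mathrm{ad}\,t_j$ between factors $[\rho+(p+\sum q)^2]^{-1}$. Each $n$-point function is thus a single integral of a rational function, and contains nothing beyond logarithms.

As an example take four commuting generators, $a_\wb=t_1e^{ip_1\cdot x}+t_2e^{ip_2\cdot x}$, $\epsilon_3=\epsilon_4=dw$, and all momenta in the $(x^+,x^-)$ plane. The coefficient of the momentum-conserving delta function in $\Gamma$ is
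\begin{align}
&-\frac{N^2}{2\pi^2}\,(2\tr_4-\tr_6)(t_1t_2t_3t_4)\,(p_1\cdot q_3)(p_1\cdot q_4)\nonumber\\
&\qquad\times\sum_{j=3,4}\int_0^\infty\frac{p_1^2\,p_2^2\ d\rho}{(\rho+p_1^2)^2\,(\rho+(p_1+q_j)^2)\,(\rho+p_2^2)^2}\ .
\label{four}
\end{align}
For $q_4=-q_3$ this is the forward helicity-flip amplitude. Its discontinuity is proportional to $x_B^2$, where $x_B=-p_1^2/(2p_1\cdot q_3)$.

\section{Yang-Mills}

At one loop the source couples to $N^2-1$ copies of a real scalar in the ${\bf 6}$ and a Weyl fermion in the ${\bf 4}$. The gluons are neutral. We sum the graphs with any number of null legs by using exact propagators in the background (\ref{bg}).

\subsection{Propagators: SYM}

Let $r=x-y$, and let $W(x,y)$ be the parallel transporter along the segment $x(s)=x-sr$, $0\le s\le1$. A hat denotes a matrix transported along the segment to $x$. Varying the endpoints gives
\begin{equation}
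D^x_\mu W=-\int_0^1ds\,(1-s)\,\hat F_{\mu\nu}(s)r^\nu\,W\ ,\qquad
D^y_\mu W=-\int_0^1ds\,s\,\hat F_{\mu\nu}(s)r^\nu\,W\ .
\label{DW}
\end{equation}
In particular $r\cdot D^xW=0$. Also $D^2W=0$, because $W$ is holomorphic. The heat kernel and the scalar propagator $G=P^{-1}$ are therefore exactly
\begin{equation}
e^{-\tau P}(x,y)=H_\tau(r)\,W\ ,\qquad G=G_0\,W\ ,\qquad
H_\tau=\frac{e^{-r^2/4\tau}}{(4\pi\tau)^2}\ ,\qquad G_0=\frac1{4\pi^2r^2}\ .
\label{heat}
\end{equation}
We will use two further identities. The first is
\begin{equation}
G_0^2=\frac1{16\pi^2}\int_0^\infty\frac{d\tau}\tau H_\tau\ ,
\label{gg}
\end{equation}
which shows that $G_0^2W$ is the kernel of $-\ln P/16\pi^2$. The second holds for any holomorphic $h$,
\begin{equation}
\int d^4x'\,H_{\tau_1}(x-x')\,h(x')\,H_{\tau_2}(x'-y)=H_\tb(r)\,h\big(x(\tau_1/\tb)\big)\ .
\label{bridge}
\end{equation}
It says that the Gaussian average of a holomorphic function is its value at the center. It converts insertions along a Wilson line into insertions between heat kernels.

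The Weyl operator $\cD$ and its conjugate $\tilde\cD$ in the background are, up to normalization,
\begin{equation}
\cD=\begin{pmatrix}D_+&\der_\wb\\ D_w&-\der_-\end{pmatrix},\qquad
\tilde\cD=\begin{pmatrix}\der_-&\der_\wb\\ D_w&-D_+\end{pmatrix},\qquad
\cD\tilde\cD=-\tfrac12P\ .
\end{equation}
The fermion propagator is thus $\cD^{-1}=-2\tilde\cD G$. The opposite chirality again amounts to exchanging ${\bf 4}$ and $\bar{\bf 4}$. This convention is paired with the orientation in section 2.2 by the sign of the $d_{abc}$ three-point function.

\subsection{$n$-point function: SYM}

We expand $\frac12\Tr_6\ln P-\Tr_4\ln\cD$ to second order in $a$, where $\Tr$ includes the integration over positions. The scalar vertex is
\begin{equation}
V=a^\mu D_\mu+D_\mu a^\mu=2a^\mu D_\mu+E\ ,
\end{equation}
and the scalars contribute $-\frac14\Tr_6\,VGVG$. The seagull graph is local.

The fermions contribute $2\,\Tr_4(\delta\cD\,\tilde\cD G)^2$, with
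\begin{equation}
\delta\cD\,\tilde\cD=\begin{pmatrix}a_+\der_-+a_\wb D_w&a_+\der_\wb-a_\wb D_+\\ a_w\der_-&a_w\der_\wb\end{pmatrix}.
\end{equation}
The diagonal entries add up to $\frac12(V-E)$. Taking the spinor trace gives
\begin{equation}
\tfrac12\Tr_4\,(V-E)G(V-E)G
+4\,\Tr_4\big[(a_+\der_\wb-a_\wb D_+)G\,a_w\der_-G-(a_+\der_-+a_\wb D_w)G\,a_w\der_\wb G\big]\ .
\label{ferm}
\end{equation}
The derivatives $\der_-$ and $\der_\wb$ act only on $G_0$, and bring down factors proportional to $r^+$ and $r^w$. The two terms with $a_+$ then cancel. In the terms with $a_\wb$ we use $(r^+D_++r^wD_w)G=-G$. The last term of (\ref{ferm}) becomes
\begin{equation}
\int d^4x\,d^4y\,\frac{8G_0^2}{r^2}\,\tr_4\,a_\wb\hat a_w=\frac1{16\pi^2}\int d^4x\,\tr_4\,a_wP\ln P\,a_\wb\ .
\end{equation}
Evaluating $\Tr_4\,EGEG$ with (\ref{gg}), we arrive at
\begin{align}
\frac{\Gamma_2}{N^2-1}={}&\frac1{8\pi^2}\int d^4x\,\Big\{\tfrac12\tr_4\,a_wP\ln P\,a_\wb-\tfrac14\tr_4\,E\ln P\,E\Big\}\nonumber\\
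&-\Tr_4\,VGEG+\big(\tfrac12\Tr_4-\tfrac14\Tr_6\big)\,VGVG\ .
\label{oneloop}
\end{align}
The first line is the first line of (\ref{main}).

In the remaining terms a vertex $V$ acts as the difference of the covariant derivatives on the two propagators. One such difference annihilates the product $G_0G_0$. On the two Wilson lines it inserts an anticommutator with $\hat F_{\mu\nu}r^\nu$, by (\ref{DW}). In our gauge $a^\mu F_{\mu\nu}r^\nu=-a_\wb f\,r^+$, so
\begin{equation}
\Tr_4\,VGEG=\int d^4x\,d^4y\ G_0^2\,r^+\int_0^1ds\,(1-s)\,\tr_4\,\{a_\wb,\hat f(s)\}\hat E\ .
\end{equation}
We insert (\ref{gg}), write $r^+H_\tau=-2\tau\der^x_-H_\tau$, and integrate by parts. Setting $\tau_1=s\tau$ and $\tau_2=(1-s)\tau$ and using (\ref{bridge}) gives
\begin{equation}
\Tr_4\,VGEG=\frac1{8\pi^2}\int d^4x\int d\tau_1d\tau_2\,\frac{\tau_2}{\tb^2}\ \tr_4\,\sigma_{\tau_1}e^{-\tau_2P}E\ .
\end{equation}
This reproduces the second line of (\ref{main}).

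In $\Tr\,VGVG$ there are three kinds of term. Both derivatives may act on $G_0G_0$. Alternatively, the second derivative may act on the factor $F_{\mu\nu}r^\nu$ inserted by the first, which produces a commutator. In these two cases the color trace is that of a product of two Lie algebra elements. By (\ref{index}) such terms cancel in $\frac12\Tr_4-\frac14\Tr_6$.

In the third kind each derivative inserts a field strength, and we get two nested anticommutators. For insertions at $s<s'$, the weight is $(1-s)s'$ if the derivative at $x$ inserts at $s$, and $s(1-s')$ if it inserts at $s'$. These terms sum to
\begin{equation}
-\int d^4x\,d^4y\ G_0^2\,(r^+)^2\int_{s<s'}\!ds\,ds'\,\big[(1-s)s'+s(1-s')\big]\,
\tr\,\{a_\wb,\hat f(s)\}\{\hat f(s'),\hat a_\wb\}\ .
\end{equation}
We use $(r^+)^2H_\tau=-4\tau^2\der^x_-\der^y_-H_\tau$ and change variables to
\begin{equation}
\tau_1=s\tau\ ,\qquad\tau_2=(s'-s)\tau\ ,\qquad\tau_3=(1-s')\tau\ ,\qquad
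d\tau_1d\tau_2d\tau_3=\tau^2\,d\tau\,ds\,ds'\ .
\end{equation}
The square bracket becomes $(2\tau_1\tau_3+\tau_2\tb)/\tb^2$. Applying (\ref{bridge}) twice we find
\begin{equation}
\frac1{4\pi^2}\int d^4x\int d\tau_1d\tau_2d\tau_3\,\frac{2\tau_1\tau_3+\tau_2\tb}{\tb^3}\ \tr\,\sigma_{\tau_1}e^{-\tau_2P}\sigma_{\tau_3}\ .
\end{equation}
Inserted in (\ref{oneloop}), this is the last line of (\ref{main}).

The one-loop result is therefore (\ref{main}) with $N^2$ replaced by $N^2-1$. The equality holds integrand by integrand and to all orders in $A$, and hence for every $n$. No normalization has been fitted. The shift in $N^2$ is beyond the tree approximation, as it already is for the anomaly \cite{bc}.

\subsection{Finite coupling}

We now show that the same formula holds at intermediate coupling. For this we need an assumption, which we have not derived:
\begin{quote}
At any coupling, the two-point functions of the stress-tensor multiplet in the backgrounds (\ref{bg}) exist order by order in $A$ and are analytic in the $q_j$ near zero. At separated points they obey the Ward identities of the gauge and conformal transformations that preserve this class of backgrounds, and of the supersymmetries that leave a given background invariant.
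\end{quote}
Let $\delta$ denote the difference between a correlator and its free value. The two- and three-point functions of the multiplet do not depend on the coupling \cite{nr}. Their contact terms with a null leg are fixed by gauge covariance, since no member of the multiplet has the quantum numbers of $F_{\mu\nu}$ times another. Hence $\delta$ starts at order $A^2$. At that order it obeys the Ward identities with all explicit factors of $A$ omitted.

\medskip\noindent{\it Reduction to four points.}
A rotation of $(x^+,w)$ sets $p_\wb=0$, and a holomorphic gauge transformation sets $A_+=0$. Call the charge under $w\to e^{i\theta}w$ helicity, with a lower index $w$ counting as $+1$. Each null leg now supplies one unit through its polarization. Analytic dependence on $p_w$ and $q_{jw}$ can only supply more. Two currents carry at most two units.

In this gauge $\langle JJ\rangle$ is therefore at most quadratic in $A$. The quadratic term occurs only in $\langle J_wJ_w\rangle$, and is independent of $p_w$ and $q_{jw}$. It is enough to show that $\delta\langle J_wJ_w\rangle$ vanishes for
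\begin{equation}
A=\big(t_3e^{iq_{3+}x^+}+t_4e^{iq_{4+}x^+}\big)\,dw\ ,\qquad p_w=p_\wb=0\ .
\end{equation}
By linearity we may take $t_j=v_j\otimes\xi_j$ with $\xi_j(v_j)=0$, since such matrices span $sl(4)$.

\medskip\noindent{\it Supersymmetry.}
Let $Q_\uparrow,Q_\downarrow$ be the supercharges of helicity $\pm\frac12$ with the chirality on which $F_{\mu\nu}\gamma^{\mu\nu}$ vanishes. Let $\bar Q_\uparrow,\bar Q_\downarrow$ be the others. The nonzero anticommutators are $\{Q_\uparrow,\bar Q_\downarrow\}\propto p_-$ and $\{Q_\downarrow,\bar Q_\uparrow\}\propto p_+$.

The fermions of $\cN=4$ conformal supergravity, which are the superpartners of the source, vary in our background by terms built from $D_\mu\varepsilon$ and $F_{\mu\nu}\gamma^{\mu\nu}\varepsilon$ \cite{bdd}. So $\varepsilon Q_\uparrow$ and $\varepsilon Q_\downarrow$ are unbroken for the two-dimensional space of $\varepsilon\in{\bf 4}$ with $\xi_3(\varepsilon)=\xi_4(\varepsilon)=0$.

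For $p^2\neq0$ the $128+128$ independent operators of the multiplet are the components of
\begin{equation}
\Phi=\exp(\eta Q_\downarrow+\bar\eta\bar Q_\downarrow)\,T_{ww}\ .
\end{equation}
On $\Phi$, $\varepsilon Q_\downarrow$ acts as $\varepsilon\cdot\der_\eta$, and $\varepsilon Q_\uparrow$ acts as multiplication by a constant times $p_-\bar\eta(\varepsilon)$. Let $B$ be the part of $\delta\langle\Phi(p_1)\Phi(p_2)\rangle$ that is bilinear in $t_3,t_4$, of degree two in the $\eta$'s, and of degree two in the $\bar\eta$'s. Write $\eta_{12}=\eta_1-\eta_2$, and use square brackets for contraction with the $SU(4)$ epsilon tensor.

Since $p_{1-}=-p_{2-}$, the $Q_\uparrow$ identities say that $B$ is annihilated by two linear forms $\bar\eta_{12}(\varepsilon)$. It is then divisible by their product $[\xi_3\xi_4\bar\eta_{12}\bar\eta_{12}]$. For fixed generic $v_j$ the quotient has degree zero in each $\xi_j$, so it is a function on $\mathbb{CP}^2\times\mathbb{CP}^2$. It is regular away from the locus $\xi_3\parallel\xi_4$, which has codimension three, and so it is independent of the $\xi_j$.

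The $Q_\downarrow$ identities now hold for every $\varepsilon$, so the quotient depends only on $\eta_{12}$. Invariance under $SU(4)$ leaves a single structure,
\begin{equation}
B=B_0\ [v_3v_4\eta_{12}\eta_{12}]\,[\xi_3\xi_4\bar\eta_{12}\bar\eta_{12}]\ .
\end{equation}
By their quantum numbers, the $\eta\bar\eta$ component of $\Phi$ in the ${\bf 15}$ is a nonzero multiple of $p^2J_w$. Likewise the $\eta^2\bar\eta^2$ component in the ${\bf 20'}$ is a nonzero multiple of $(p^2)^2O$, where $O$ is the scalar of dimension two. Both $p_1^2p_2^2\,\delta\langle J_wJ_w\rangle$ and $(p_1^2)^2\,\delta\langle O\,T_{ww}\rangle$ are thus fixed nonzero color tensors times $B_0$. Removing these tensors,
\begin{equation}
p_2^2\ \delta\langle J_wJ_w\rangle=c\,p_1^2\ \delta\langle O\,T_{ww}\rangle
\label{susy}
\end{equation}
for a constant $c$. The other Lorentz components of these two differences vanish by helicity. The null rotations that fix $x^+$ therefore extend (\ref{susy}) to all transverse momenta.

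\medskip\noindent{\it Conformal symmetry.}
Gauge, boost and scale invariance make each difference in (\ref{susy}) a power series in $p_-q_{3+}/p^2$ and $p_-q_{4+}/p^2$, with each appearing at least once. The Fourier transform of $(p_-/p^2)^l$ is proportional to $(r^+)^l/r^4$. In position space we can thus write
\begin{equation}
\delta\langle J_w(x)J_w(y)\rangle=\frac{r^+Y}{r^4}\ ,\qquad
c\,\delta\langle O(x)T_{ww}(y)\rangle=-\frac{r^+Y'}{r^4}\ .
\end{equation}
Here $Y$ and $Y'$ are bilinear in $f$, and are power series in $x^+,y^+$ that vanish at $r^+=0$. Eq.~(\ref{susy}) becomes
\begin{equation}
\der_{y^+}Y=\der_{x^+}Y'\ .
\label{Y1}
\end{equation}

The conformal Killing vector $(x^+)^2\der_++x^+(w\der_w+\wb\der_\wb)-w\wb\,\der_-$ preserves the form $F=f(x^+)\,dx^+\wedge dw$. On the plane $w=\wb=0$ it acts on each of $J_w$, $O$ and $T_{ww}$ as $(x^+)^2\der_++\Delta x^+$, with $\Delta=3,2,4$. On that plane $r^+/r^4\propto1/r^+$, which lowers both weights by one. Define
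\begin{equation}
L_{k,l}=(x^+)^2\der_{x^+}+kx^++(y^+)^2\der_{y^+}+ly^++L_f\ ,
\end{equation}
where $L_f$ is the variation of $f$. The Ward identities are $L_{2,2}Y=0$ and $L_{1,3}Y'=0$.

Let $Z$ be the common value in (\ref{Y1}). Differentiating the first identity in $y^+$ and the second in $x^+$ gives $L_{2,4}Z=-2Y$ and $L_{3,3}Z=-Y'$. Their difference is
\begin{equation}
r^+\der_{y^+}Y=2Y-Y'\ .
\label{Y2}
\end{equation}
Suppose $Y$ and $Y'$ are not both zero. Let $(r^+)^m$, with $m\geq1$, be the lowest power that occurs in either, with coefficients $Y_m$ and $Y'_m$. Eq.~(\ref{Y1}) gives $Y'_m=-Y_m$. Eq.~(\ref{Y2}) then gives $(m+3)Y_m=0$, a contradiction.

Hence $\delta\langle JJ\rangle=0$ to all orders in $A$. Under the stated assumption, (\ref{main}) with $N^2\to N^2-1$ is exact in the coupling for every $N$.

\section{Conclusions}

We have computed the $n$-point functions of $R$-currents with two arbitrary legs and $n-2$ legs in a null plane, both in supergravity and at one loop, and have found the same integrands. The correspondence of \cite{cnss} thus persists beyond three points in these kinematics. The pair of fields in the loop lies in ${\bf 4}\otimes\bar{\bf 4}$ or ${\bf 6}\otimes{\bf 6}$, and so in the ${\bf 1}$, ${\bf 15}$ or ${\bf 20'}$. These are the representations of the graviton, the gauge fields and the scalars, and the three exchanges are tested separately. In particular (\ref{cancel}) ties Newton's constant to the scalar and Chern-Simons couplings.

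The equality of the two calculations does not use the assumption of section 4.3. The non-renormalization at intermediate coupling does, and it would be good to derive that assumption from the operator product expansion. A natural next step is to replace the two arbitrary currents by stress tensors. The helicity counting then allows four null legs, so the comparison would reach six-point functions that gauge invariance does not reduce to lower ones.

\end{document}
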